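\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem*{thmSV}{Theorem}
\newtheorem*{thmM}{Theorem 1m}
\newtheorem*{thmC}{Theorem 1c}
\newtheorem*{thmD}{Theorem 1d}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmF}{Theorem 3}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp integral John--Nirenberg inequality for operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slavin and Vasyunin proved that a real function of $\BMO$ norm at most
$\ve<1$ on an interval satisfies
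$\ave{e^\vp}\le\frac{e^{-\ve}}{1-\ve}e^{\ave\vp}$. We prove this inequality,
with the same sharp constant and range, for self-adjoint $\BMO$ martingales in
any von Neumann algebra with a tracial state. We also identify the functionals
for which the logarithm remains extremal. For matrix functions on an interval
the answer depends on the norm. The scalar constants persist for the mean
square of the operator norm. For the smaller strong-operator $\BMO$ norm, both
the constant and the range of validity become strictly worse.
\end{abstract}

\maketitle

\section{Introduction}

Write $\av\vp J$ for the average of $\vp$ over an interval $J$. A real function
on an interval $I$ belongs to $\BMO(I)$ if
\[
\|\vp\|^2_{\BMO(I)}=\sup_{J\subset I}\av{(\vp-\av\vp J)^2}J<\infty .
\]
John and Nirenberg \cite{JN} showed that such functions are exponentially
integrable. The exact form of their result is the following.

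\begin{thmSV}[Slavin, Vasyunin \cite{SV}]
If $\|\vp\|_{\BMO(I)}\le\ve<1$, then
\begin{equation}\label{sv}
\av{e^\vp}I\le C(\ve)\,e^{\av\vp I},\qquad C(\ve)=\frac{e^{-\ve}}{1-\ve}.
\end{equation}
The constant and the range of $\ve$ are best possible.
\end{thmSV}

The same paper finds the sharp dyadic range, $\ve<\sqrt2\log2$. Later work
produced sharp $L^p$ and weak-type estimates \cite{SV2,VV}, treated general
integral functionals \cite{IOSVZ} and $L^p$-based norms \cite{S}, and passed to
martingales \cite{O} and to the circle \cite{SZ}. A dimension-free inequality
on cubes, with non-sharp constants, appeared recently \cite{X}. All these
results concern scalar functions.

For operators much less is known about constants. Pisier and Xu \cite{PX}
introduced $\BMO$ for noncommutative martingales. Junge and Musat \cite{JM}
proved a John--Nirenberg theorem for this space, with moment bounds
$cp\|\vp\|_{\BMO}$ and tail bounds $c_2e^{-c_1t/\|\vp\|_{\BMO}}$; see also Hong
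and Mei \cite{HM}. Their universal constants are not specified. To our
knowledge, neither the critical exponent nor the best constant in the integral
inequality has been found in this setting.

Our first aim is to find both. They are exactly those of \eqref{sv}, and
\eqref{sv} follows as a special case. Our second aim is to decide whether the
same holds for matrix functions on an interval when only their variance
matrices are assumed bounded. It does not, although the loss in the range of
$\ve$ is below three percent.

The upper estimates use the tangent planes of a scalar Bellman function, in the
geometry discovered in \cite{SV,SV2}. For scalar martingales the tangent plane
can be selected by the running maximum; compare \cite{O}. We replace that
maximum by an operator form of Lindley's recursion \cite{L}. It works for the
functions $(t-\mu)_+^3$, which generate a cone familiar from Pinelis's
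comparison inequalities \cite{P}. The counterexample combines a new matrix
construction with the gluing procedure of Stolyarov and Zatitskiy \cite{SZ}.

\section{The Bellman setup}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
Let $\M_0\subset\M_1\subset\cdots$ be unital von Neumann subalgebras generating
$\M$, with trace-preserving conditional expectations $E_k$. We consider
self-adjoint $\vp\in L^2(\M)$ with $E_0\vp$ bounded, and put
\[
\vp_k=E_k\vp,\qquad d_k=\vp_k-\vp_{k-1},\qquad v_k=E_k[(\vp-\vp_k)^2].
\]
The $\BMO$ norm is that of \cite{PX}, with the initial term omitted:
\[
\|\vp\|^2_{\BMO}=\sup_{k\ge1}\big\|E_k[(\vp-\vp_{k-1})^2]\big\|
=\sup_{k\ge1}\|v_k+d_k^2\|.
\]
If this norm is at most $\ve$, then $v_0=E_0(v_1+d_1^2)\le\ve^2$. For
self-adjoint $x,v$ in a tracial algebra, with $0\le v\le\ve^2$, define
\[
\boldsymbol B_\ve(x,v)=\sup\{\tau(e^\vp):\ \|\vp\|_{\BMO}\le\ve,\
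\vp_0=x,\ v_0=v\}.
\]
The supremum also runs over all filtrations for which $\M_0$ contains the
tracial algebra generated by $x$ and $v$.

On matrices, $\Tr$ is the usual trace and $\tau$ the normalized one. For a
function $\vp$ on $I$ whose values are Hermitian matrices, let
$V_J(\vp)=\av{\vp^2}J-\av\vp J^2$. The scalar norm has two standard extensions:
\[
\|\vp\|_{\rm n}^2=\sup_{J\subset I}\av{\|\vp-\av\vp J\|^2}J,\qquad
\|\vp\|_{\so}^2=\sup_{J\subset I}\|V_J(\vp)\|.
\]
Restricting the second supremum to dyadic $J$ defines $\|\vp\|_{\rm d}$. Thus
$\|\vp\|_{\rm d}\le\|\vp\|_\so\le\|\vp\|_{\rm n}$.

\section{Main results}

The letters m, c, d refer to the martingale, continuous and dyadic cases.

\begin{thmM}
If $\|\vp\|_{\BMO}\le\ve<1$, then
\[
\tau(e^\vp)\le\frac{e^{-\ve}}{1-\ve}\,\tau(e^{\vp_0}).
\]
The constant and the range of $\ve$ are best possible.
\end{thmM}

\begin{thmC}
\textup{(a)} If $\|\vp\|_{\rm n}\le\ve<1$, then
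\begin{equation}\label{mat}
\av{\Tr e^\vp}I\le C\,\Tr e^{\av\vp I}
\end{equation}
with $C=C(\ve)$. This is sharp for every matrix size.

\textup{(b)} Let $C^\so(\ve)\le\infty$ be the least $C$ for which \eqref{mat}
holds for all matrix sizes whenever $\|\vp\|_\so\le\ve$. Then
$C^\so(\ve)>C(\ve)$ for every $\ve\in(0,1)$, and $C^\so(\ve)=\infty$ for some
$\ve<1$.
\end{thmC}

\begin{thmD}
If $\|\vp\|_{\rm d}\le\ve<\sqrt{18/19}$, then \eqref{mat} holds with
$C=C\big(\ve\sqrt{19/18}\big)\big/C\big(\ve/\sqrt{18}\big)$.
\end{thmD}

We do not claim that Theorem 1d is sharp. Theorem 1m comes from a more precise
statement. For $\ve<1$ put
\[
B_\ve(x,v)=C(\ve)\,\tau\big[(1-r)e^{x+r}\big],\qquad r=(\ve^2-v)^{1/2}.
\]
For scalars this is the upper Bellman function of \cite{SV}.

\begin{thmB}
Let $0\le\ve<1$. Then $\boldsymbol B_\ve(x,v)\le B_\ve(x,v)$ for all $x$ and
$v$. Equality holds if $x$ and $v$ are commuting matrices and $\|v\|<\ve^2$.
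\end{thmB}

Let $\F$ consist of all $f\in C^2(\mathbb R)$ such that $f''$ is nonnegative,
nondecreasing and convex.

\begin{thmF}
Let $\ve>0$ and $\|\vp\|_{\BMO}\le\ve$.

\textup{(a)} For every $f\in\F$,
\begin{equation}\label{comp}
\tau f(\vp)\le\int_0^1\tau f\Big(\vp_0+\ve\log\frac1t-\ve\Big)\,dt.
\end{equation}
Conversely, if $f\in C^3$ has polynomial growth and \eqref{comp} holds for all
$\ve$ and all such $\vp$, then $f\in\F$.

\textup{(b)} If $\vp_0=0$, then for $p\ge3$ and $\lambda\ge3\ve$,
\[
\tau(|\vp|^p)\le\tfrac12\Gamma(p+1)\,\ve^{p-2}\tau(\vp^2),\qquad
\tau\big(1_{[\lambda,\infty)}(|\vp|)\big)\le\frac{e^3}9e^{-\lambda/\ve}.
\]
The constant $\frac12\Gamma(p+1)$ and the rate $1/\ve$ are best possible.
\end{thmF}

For scalar functions, convexity of $f''$ is not needed in \eqref{comp}; see
\cite{IOSVZ}. It is forced by noncommutativity.

We need two standard facts about traces. The second is Klein's inequality.

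\begin{prop}\label{tr}
Let $x,y\in\M$ be self-adjoint and let $g\in C^1(\mathbb R)$.

\textup{(i)} If $g$ is nondecreasing and $x\le y$, then $\tau g(x)\le\tau g(y)$.

\textup{(ii)} If $g$ is convex, then $\tau[g(y)+(x-y)g'(y)]\le\tau g(x)$.
\end{prop}

\begin{proof}
For (i), use $\frac d{dt}\tau g(x+th)=\tau[h\,g'(x+th)]$ with $h=y-x$. For
(ii), integrate the scalar inequality against the positive measure
$A\times B\mapsto\tau(1_A(x)1_B(y))$.
\end{proof}

Part (ii), with $g=\exp$ and $y=x+r$, gives $B_\ve(x,v)\le C(\ve)\tau(e^x)$.
So Theorem 2 implies the inequality in Theorem 1m. Taking scalars and letting
$v\uparrow\ve^2$ shows that $C(\ve)$ is sharp. Since $C(\ve)\to\infty$ as
$\ve\uparrow1$, the range is sharp as well.

\section{The martingale case}

We begin with the lower estimate in Theorem 2. It uses a variant of the
splitting lemma of \cite{SV}.

\begin{lemma}\label{split}
Let $\|\vp\|_{\rm n}\le\ve$ and $\ve_1>\ve>0$. There is a refining sequence of
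finite partitions of $I$ into intervals, starting with $\{I\}$ and with mesh
tending to zero, such that $\|\vp\|_{\BMO}\le\ve_1$ for the associated
filtration.
\end{lemma}

\begin{proof}
We may assume that $\theta=1-\ve^2/\ve_1^2\le\frac12$. Given $J$, let
$g=\|\vp-\av\vp J\|^2$. Split $J$ into a left part $J_-$ of relative length
$\alpha\in[\theta,1-\theta]$ and a right part $J_+$. The two sets
$\{\alpha:\av g{J_\pm}\le\ve_1^2\}$ are closed. They cover $[\theta,1-\theta]$,
because $\av gJ\le\ve^2$. Since $g\ge0$, one contains $\theta$ and the other
contains $1-\theta$. Hence they intersect, and for a common $\alpha$ we have
$\av{(\vp-\av\vp J)^2}{J_\pm}\le\ve_1^2$. Now iterate, starting with $I$.
\end{proof}

\begin{lemma}\label{low}
If $x,v$ are commuting matrices and $\|v\|<\ve^2<1$, then
$\boldsymbol B_\ve(x,v)\ge B_\ve(x,v)$.
\end{lemma}

\begin{proof}
Let $(x^i,v^i)$ be the joint eigenvalues, and let $\|v\|^{1/2}<\gamma<\ve$. Put
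$a_i=1-\sqrt{1-v^i/\gamma^2}$. It is computed in \cite[Section 4]{SV} that the
function $x^i-\gamma a_i+\gamma\log^+(a_i/t)$ on $(0,1)$ has norm at most
$\gamma$, mean $x^i$, variance $v^i$ and exponential mean $B_\gamma(x^i,v^i)$.
By Lemma \ref{split} it has martingale norm at most $\ve$ for a suitable
filtration. Take the direct sum of these martingales and let
$\gamma\uparrow\ve$.
\end{proof}

The next lemma is the core of the upper estimates. The parameter $\rho$ will be
zero until Section \ref{dyad}.

\begin{lemma}\label{ind}
Let $\vp\in\M_m$ be self-adjoint, let $\ve,\rho\ge0$, and put
$\delta=\sqrt{\ve^2+\rho^2}$. Suppose that for $1\le k\le m$ and every $p\ge0$
in $\M_{k-1}$, the operator $a=(d_k-p)_+$ satisfies
\begin{equation}\label{step}
\tau[a^3-3\rho a^2]\le3\tau[a(\ve^2-v_k)].
\end{equation}
Let $r\in\M_0$ satisfy $r\ge\rho$ and $r^2+v_0\le\delta^2$, and put
$u=\vp_0+r$. Then for every $F\in\F$,
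\begin{equation}\label{master}
\tau[F(\vp+\delta)-\delta F'(\vp+\delta)]\le\tau[F(u)-rF'(u)].
\end{equation}
\end{lemma}

\begin{proof}
On a compact interval containing the relevant spectra, $F$ is the sum of an
affine function, a nonnegative multiple of $t^2$, and
$\int(t-\mu)_+^3\,d\nu(\mu)$ with a finite measure $\nu\ge0$. Affine functions
give equality in \eqref{master}. For $t^2$, the left side minus the right side
is $\tau(v_0+r^2-\delta^2)\le0$. After replacing $\vp$ by $\vp-\mu$, it remains
to treat $F(t)=t_+^3$.

For self-adjoint $U\in\M$ let
\[
L(U)=\tau[U^3-3U^2\vp+3U(\vp^2-\delta^2)].
\]
If $U\in\M_k$, we may replace $\vp$ by $\vp_k$ and $\vp^2$ by $\vp_k^2+v_k$.
Cyclicity of the trace then gives
\begin{equation}\label{Lk}
L(U)=\tau[\vp_k^3+(U-\vp_k)^3-3U(\delta^2-v_k)].
\end{equation}
Define
\begin{equation}\label{lind}
U_0=u_+,\qquad U_k=U_{k-1}+(\vp_k+\rho-U_{k-1})_+ .
\end{equation}
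Then $U_k\in\M_k$, $U_k\ge0$ and $U_k\ge\vp_k+\rho$.

\emph{The initial value.} We have $U_0\ge0$, $v_0-\delta^2\le-r^2$ and
$U_0u=uU_0=U_0^2$. Therefore
\[
L(U_0)\le\tau\big[U_0^3-3U_0^2(u-r)+3U_0\big((u-r)^2-r^2\big)\big]
=\tau[u_+^3-3ru_+^2].
\]

\emph{One step.} Put $N=U_{k-1}-\vp_k$ and $a=U_k-U_{k-1}=(\rho-N)_+$. Then
$a=(d_k-p)_+$ with $p=U_{k-1}-\vp_{k-1}-\rho\ge0$. The operators $a$ and $N$
commute, and $N=\rho-a$ on the support of $a$. By \eqref{Lk} and \eqref{step},
\begin{align*}
L(U_k)-L(U_{k-1})&=\tau[(N+a)^3-N^3-3a(\delta^2-v_k)]\\
&=\tau[a^3-3\rho a^2-3a(\ve^2-v_k)]\le0.
\end{align*}

\emph{The final value.} Now put $N=U_m-\vp$, so that $N\ge0$ and $N\ge-\vp$.
Let $g(t)=t^3-3\delta^2t$ for $t\ge\delta$ and $g(t)=-2\delta^3$ for
$t\le\delta$. This function is $C^1$ and nondecreasing, and
$g(t)\le t^3-3\delta^2t$ for $t\ge0$. By \eqref{Lk} and Proposition
\ref{tr}(i),
\[
L(U_m)=\tau[\vp^3-3\delta^2\vp+N^3-3\delta^2N]
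\ge\tau[\vp^3-3\delta^2\vp+g(-\vp)].
\]
Finally, $t^3-3\delta^2t+g(-t)=(t+\delta)_+^3-3\delta(t+\delta)_+^2$. The three
estimates together give \eqref{master}.
\end{proof}

Hypothesis \eqref{step} is verified by means of the following observation.

\begin{lemma}\label{over}
Let $d,p\in\M$ with $d=d^*$ and $p\ge0$, and let $a=(d-p)_+$. If $w\in\M$ is
positive and commutes with $a$, then $\tau(wa^2)\le\tau(wd^2)$.
\end{lemma}

\begin{proof}
Since $a^2=a(d-p)$ and $wa\ge0$, the Cauchy--Schwarz inequality gives
$\tau(wa^2)\le\tau(wad)\le\tau(wa^2)^{1/2}\tau(wd^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\|\vp\|_{\BMO}\le\ve$. By Lemma \ref{over} with $w=a$,
\[
\tau(a^3)\le\tau(ad_k^2)\le\tau[a(\ve^2-v_k)],
\]
so \eqref{step} holds with $\rho=0$. Replacing $\vp$ by the bounded operator
$\vp_m$ preserves $d_1,\dots,d_m$ and decreases $v_0,\dots,v_m$. Hence Lemma
\ref{ind} applies to $\vp_m$, with $\delta=\ve$ and with either $r=0$ or
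$r=(\ve^2-v_0)^{1/2}$. The second choice and $F=\exp$ give
$\tau(e^{\vp_m})\le B_\ve(\vp_0,v_0)$.

Since $\vp_m\to\vp$ in $L^2$, the resolvents converge in $L^2$ and the spectral
distributions converge weakly. Thus
\begin{equation}\label{fatou}
\tau f(\vp)\le\liminf_m\tau f(\vp_m)\qquad\text{for continuous }f\ge0.
\end{equation}
This proves the upper estimate, and Lemma \ref{low} gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) Affine functions give equality, so assume $f(0)=f'(0)=0$. Replace $f''$ by
its tangent line to the right of a point tending to $+\infty$. By monotone
convergence, this reduces matters to $f$ of at most cubic growth. Then
\[
F(t)=\int_0^\infty f(t+\ve s-\ve)e^{-s}\,ds
\]
belongs to $\F$ and satisfies $F(t+\ve)-\ve F'(t+\ve)=f(t)$. Apply
\eqref{master} to $\vp_m$ with $r=0$, and then use \eqref{fatou}.

For the converse, note that when $\vp_0=s$ is a scalar, the right side of
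\eqref{comp} is
\[
f(s)+\tfrac12\ve^2f''(s)+\tfrac13\ve^3f'''(s)+o(\ve^3).
\]
The choice $\vp=s$ gives $f''\ge0$. The choice $\vp=s\pm\ve$, with a fair
random sign, gives $f'''\ge0$. Finally, take
$\vp=\left(\begin{smallmatrix}s&\ve\\ \ve&t\end{smallmatrix}\right)$ with
$s\ne t$. Let $\M_0$ be the diagonal matrices and $\M_1$ all $2\times2$
matrices. The terms of order $\ve^2$ yield
\[
\frac1{t-s}\int_s^tf''\le\frac{f''(s)+f''(t)}2 .
\]
Since $s,t$ are arbitrary, $f''$ is convex.

(b) For $\mu\ge0$ put $T(\mu)=\tau[(\vp_m-\mu)_+^3]$. Inequality
\eqref{master} with $r=0$ and $F(t)=(t-\mu-\ve)_+^3$ says that
$T\le-\ve T'$. Hence
$T(\mu)\le e^{-\mu/\ve}T(0)\le3\ve e^{-\mu/\ve}\tau[(\vp_m)_+^2]$. Adding the
same estimate for $-\vp_m$ and using \eqref{fatou}, we get
\[
\tau[(|\vp|-\mu)_+^3]\le3\ve e^{-\mu/\ve}\tau(\vp^2).
\]
The value $\mu=0$ gives the case $p=3$. For $p>3$, integrate against
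$\frac16p(p-1)(p-2)(p-3)\mu^{p-4}\,d\mu$. For the tail, use Chebyshev's
inequality with $\mu=\lambda-3\ve$ and $\tau(\vp^2)\le\ve^2$.

The constant $\frac12\Gamma(p+1)$ is sharp in the corresponding inequality for
scalar functions on an interval \cite[Theorem 2.1]{SV2}. The logarithm shows
the same for the rate. Lemma \ref{split} transfers both facts to martingales.
\end{proof}

\subsection{How to find the functional $L$}
For scalars, the right side of \eqref{master} is linear along the tangents to
the upper parabola of the domain used in \cite{SV}. When $F(t)=t_+^3$, the
quantity $L(U)$ is its tangent plane along the segment that touches the
parabola above the point $U$. Recursion \eqref{lind} then reads
$U_k=\max(U_{k-1},\vp_k+\rho)$. Two operators need not have a maximum, but the
recursion still produces a common upper bound. The cubic is the right test
function because, under the trace, a cubic polynomial in two operators can be
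expanded as if they commuted.

\section{The continuous case}

Theorem 1c(a) follows from Lemma \ref{split} and Theorem 1m on letting
$\ve_1\downarrow\ve$. Scalar multiples of the identity show that it is sharp.
We turn to part (b).

In this section all matrices are real and symmetric. For a periodic function
$\psi$, we take $\|\psi\|_\so$ over all intervals of $\mathbb R$ and write
$\ave\psi$ for the mean over a period. Periods will be rescaled to $1$ when
convenient. For $Y\le X^2$ put $R=R(X,Y)=(X^2-Y)^{1/2}$ and $Z=X+R$. Then
$Y=ZX+XZ-Z^2$, and we define
\begin{equation}\label{beta}
\beta(X,Y)=\Tr[X^3-3XR^2-2R^3]=\Tr[3Z^2X-2Z^3].
\end{equation}
Call a periodic step function $(X,Y)$ \emph{admissible} if
$\av XJ^2-\av YJ\ge c$ for some number $c>0$ and all intervals $J$. We need two
lemmas, which are proved after the theorem.

\begin{lemma}\label{glue}
Let $[0,1)$ be divided into finitely many intervals $I_i$, and let $\psi_i$ be
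bounded periodic functions with $\|\psi_i\|_\so<\ve$. Let $P,Q$ be the
$1$-periodic functions equal to $\ave{\psi_i}$, $\ave{\psi_i^2}$ on $I_i$.
Suppose that $\sup_J\|\av QJ-\av PJ^2\|<\ve^2$. Then there is a bounded
$1$-periodic $\psi$ with $\|\psi\|_\so<\ve$ whose distribution on each $I_i$ is
that of $\psi_i$.
\end{lemma}

\begin{lemma}\label{pair}
There is an admissible pair such that
$\ave{\beta(X,Y)}>0\ge\beta(\ave X,\ave Y)$.
\end{lemma}

\begin{proof}[Proof of Theorem 1c\textup{(b)}]
\emph{A gain in the third moment.} For a matrix $0<r\le1$ define
\[
\Delta(r)=\sup\ave{\Tr\chi^3}-2\Tr(1-r^3).
\]
The supremum is over bounded periodic $\chi$ with $\|\chi\|_\so<1$,
$\ave\chi=0$ and $\ave{\chi^2}=1-r^2$. A function with the two values
$\pm(1-r^2)^{1/2}$ shows that this class is nonempty. The supremum is finite by
Theorem 1d applied to $\chi/2$; the proof of that theorem does not use this
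section.

If $\chi$ belongs to the class for $r=R(X,Y)$, then $X+\chi$ has mean $X$ and
second moment $1+Y$, and
\[
\ave{\Tr(X+\chi)^3}=\Tr(2+3X)+\beta(X,Y)+\ave{\Tr\chi^3}-2\Tr(1-r^3).
\]
Glue such functions by Lemma \ref{glue}. For every admissible pair with
$X^2-Y\le1$ we obtain
\begin{equation}\label{jen}
(\beta+\Delta\circ R)(\ave X,\ave Y)\ge\ave{(\beta+\Delta\circ R)(X,Y)}.
\end{equation}

First take $Y=0$ and let $X$ have two values $-r_1,-r_2$. Then $\beta=0$
throughout, so $\Delta$ is concave. Next let $0<s<t\le1$, and take $Y=-s^2r^2$
and $X=\pm\sqrt{t^2-s^2}\,r$ with equal weights. It follows that
$\Delta(tr)-2t^3\Tr r^3$ is nonincreasing in $t$. So the right derivative of
$t\mapsto\Delta(tr)$ is at most $6t^2\Tr r^3$. By concavity this derivative is
nonincreasing, and letting $t\downarrow0$ shows that it is nowhere positive.
Thus $\Delta(tr)$ is nonincreasing in $t$. In size one this gives
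$\Delta\ge\Delta(1)=0$. Functions that are diagonal in an eigenbasis of $r$
then give $\Delta\ge0$ in every size.

Take the pair from Lemma \ref{pair}, of size $n$, say. After a scaling
$(X,Y)\mapsto(cX,c^2Y)$ we have $X^2-Y<1$. By \eqref{jen}, $\Delta(r_0)>0$ for
$r_0=R(\ave X,\ave Y)$, and $0<r_0<1$. The scalar matrix $\frac12$ is the
midpoint of $r_0$ and $1-r_0$. Hence for scalars $0<t\le\frac12$,
\[
\Delta(t)\ge\Delta(\tfrac12)\ge\tfrac12\Delta(r_0)=:n\kappa>0.
\]
Letting $t\downarrow0$, we find functions $\chi$ with $\|\chi\|_\so<1$,
$\ave\chi=0$, $\ave{\tau\chi^2}\to1$ and
$\liminf\ave{\tau\chi^3}\ge2+\kappa$. They may be taken continuous, since
mollification does not increase the norm. Now
$e^s\ge1+s+s^2/2+s^3/6$, whereas
$C(\lambda)=1+\lambda^2/2+\lambda^3/3+O(\lambda^4)$. So for each sufficiently
small $\lambda>0$ one of these functions satisfies
\begin{equation}\label{gain}
\Theta:=\ave{\tau e^{\lambda\chi}}>C(\lambda).
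\end{equation}

\emph{Iteration.} Let $\lambda<\ve<1$. Let $c_*$ be the supremum of
$\ave{\tau e^\vp}$ over bounded periodic $\vp$ of any size with $\ave\vp=0$ and
$\|\vp\|_\so<\ve$. Then $1\le c_*\le C^\so(\ve)$.

Given such a $\vp$, glue $\vp+\lambda$ to the constant $\lambda-\ve$, giving
the constant the weight $\lambda/\ve$. A mixture in which the constant has
weight $q\in[0,1]$ has variance $(1-q)(\ave{\vp^2}+q\ve^2)<\ve^2$, so Lemma
\ref{glue} applies. The resulting $\psi$ has $\|\psi\|_\so<\ve$, $\ave\psi=0$
and $\ave{\psi^2}\le\ve^2-\lambda^2$. For a large integer $k$ set
\[
\Phi(t)=\lambda\chi(t)\otimes1+1\otimes\psi(kt).
\]
If $|J|\le k^{-1/2}$, uniform continuity of $\chi$ gives
$\|V_J(\Phi)\|\le\|\psi\|_\so^2+o(1)$. For longer $J$,
\[
V_J(\Phi)=\lambda^2V_J(\chi)\otimes1+1\otimes\ave{\psi^2}+o(1).
\]
Both errors are uniform in $J$, so $\|\Phi\|_\so<\ve$ for large $k$. Also
$\ave\Phi=0$ and $\ave{\tau e^\Phi}\to\Theta\ave{\tau e^\psi}$. Consequently
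\[
c_*\ge\Theta e^\lambda\Big[\Big(1-\frac\lambda\ve\Big)c_*
+\frac\lambda\ve e^{-\ve}\Big].
\]
If $c_*\le C(\ve)$, the bracket is at least $(1-\lambda)c_*$, which contradicts
\eqref{gain}. Since $\lambda$ can be arbitrarily small, $C^\so(\ve)>C(\ve)$ for
every $\ve\in(0,1)$. For fixed $\lambda$ and $\ve$ close to $1$, \eqref{gain}
gives $\Theta e^\lambda(1-\lambda/\ve)>1$, and then $c_*=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
We adapt the construction of \cite{SZ}. Fix $0<q<1$. Divide each $I_i$ into
cells whose lengths decrease geometrically, with ratio $q$, from the midpoint
towards both endpoints. On each cell let $\psi$ be one rescaled period of
$\psi_i$.

Suppose that $J$ meets at most $N$ cells. Then it lies in one translate of one
$I_i$. The distribution of $\psi$ on $J$ is at most $q^{-N}$ times the
distribution of $\psi_i$ on some interval $J'$. Therefore
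\[
V_J(\psi)\le\av{(\psi-\av{\psi_i}{J'})^2}J\le q^{-N}V_{J'}(\psi_i).
\]
If $J$ meets more than $N$ cells, each of the at most two partly covered cells
has length at most $|J|/((N-2)q^N)$. Then $V_J(\psi)$ differs from
$\av QJ-\av PJ^2$ by $O(1/(Nq^N))$. Choose $N$ large, and then $q$ close to $1$.
\end{proof}

The proof of Lemma \ref{pair} has two stages.

\subsection{Stage 1: an inequality for $2\times2$ matrices}
A \emph{link} is a pair $(\theta,\nu)$ of vectors in $\mathbb R^2$. We use
large parameters $a$, $N$, $T$, chosen in this order. Put $A=\diag(a,1)$ and
$g=20e_1+e_2$. The ordered list $\mathcal O$ consists of the two links
\[
(e_2/\sqrt2,\ e_2/\sqrt2),\qquad(2e_2,\ 0).
\]
The ordered list $\mathcal E$ begins with the $N$ links
\[
\big(\sqrt{2a/N}\,e_1,\ a(1-j/N)\sqrt{2a/N}\,e_1\big),\qquad j=0,\dots,N-1,
\]
and ends with
\[
(e_2/3,\ e_2/3),\qquad(2g,\ 0),\qquad(Te_1,\ 0),\qquad(Te_2,\ 0).
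\]
As $N\to\infty$, the sum of $3|\nu|^2$ over both lists tends to
$2a^3+\frac{11}6$. So for large $N$,
\begin{equation}\label{cost}
3\sum_{\mathcal O\cup\mathcal E}|\nu|^2<2a^3+2=2\Tr A^3.
\end{equation}

A \emph{portion} of a list is an assignment of weights
$1,\dots,1,s,0,\dots,0$ to its links, where $0\le s\le1$. The empty and full
portions are allowed. Given $\ell>0$ and links with weights $s_i\ge0$, put
\[
\sigma=\sum s_i\theta_i\theta_i^T,\quad
K=\sum s_i(\theta_i\nu_i^T+\nu_i\theta_i^T),\quad
m=\ell A-\sigma,\quad y=\ell A^2-K.
\]
We claim that
\begin{equation}\label{model}
\ell y\le m^2
\end{equation}
in each of the following situations.
\begin{itemize}
\item[(I)] $\ell\le1$, with one portion of $\mathcal O$ and one of $\mathcal E$.
\item[(II)] $\ell\le2$, with all of $\mathcal O$ and two portions of
$\mathcal E$.
\item[(III)] $\ell\le2k+2$ for some $k\ge1$, every link has total weight at
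most $k+2$, and every link of $\mathcal E$ has total weight at least $k$.
\end{itemize}

In (III) we have $m\le-k(T^2-4a)$ and $\|\ell y\|\le Ck^2$, with $C$
independent of $T$ and $k$. A large $T$ settles this case.

Inequality \eqref{model} is equivalent to
$K\ge A\sigma+\sigma A-\sigma^2/\ell$. We may therefore take $\ell=1$ in (I)
and $\ell=2$ in (II). Note that $K$ is always diagonal. Let $sgg^T$ be the
contribution of the link $(2g,0)$ to $\sigma$.

\emph{Suppose that $s=0$.} All matrices are then diagonal. Each portion of
$\mathcal E$ satisfies $K_{11}\ge2a\sigma_{11}-\sigma_{11}^2/2$, since $K_{11}$
is an upper Riemann sum for $\int_0^{\sigma_{11}}(2a-t)\,dt$. This inequality
is preserved when portions are added, which settles the first diagonal entry.
For the second entry in (I), either $K_{22}=2\sigma_{22}$, or the link
$(2e_2,0)$ is present and $y_{22}\le0$. In (II), $m_{22}\le-\frac52$ and
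$\ell y_{22}\le4$.

\emph{Suppose that $s>0$ in \textup{(II)}.} Then $K_{11}\ge2a^2$, so
$\ell y\le4e_2e_2^T$. Also $m=-\diag(p,q)-sgg^T$ with $p\ge0$ and
$q\ge\frac52$. Since $\det m\ge q(p+400s)$,
\[
|m^{-1}e_2|=\frac{\sqrt{(20s)^2+(p+400s)^2}}{\det m}
\le\frac{\sqrt{1+1/400}}q<\frac12 .
\]
Hence $4\xi_2^2\le|m\xi|^2$ for all $\xi\in\mathbb R^2$, as required.

\emph{Suppose that $s>0$ in \textup{(I)}.} Let $h\ge\frac19$ be the
contribution to $\sigma_{22}$ of the links with $\nu\ne0$. Then
$y\le\diag(-a^2,1-2h)$. We may assume $h<\frac12$, so that $(2e_2,0)$ is
absent. It suffices to prove
\[
|m\xi|^2+z^2\ge1-2h\qquad\text{for }\xi=(z/a,1),\ |z|\le1.
\]
If a link involving $T$ is present, then $s=4$ and
$(m\xi)_2\le-3+80/a\le-1$. Otherwise
$m\xi=(-z-20s,\,1-h-s)+O(1/a)$ with an absolute constant, and
\[
(z+20s)^2+z^2+(1-h-s)^2\ge200s^2+(1-h-s)^2\ge\tfrac{200}{201}(1-h)^2.
\]
The last expression is at least $1-2h+\frac1{81}-\frac1{201}$. So a large $a$,
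independent of $N$ and $T$, completes the proof of \eqref{model}.

\subsection{Stage 2: the step functions}
Let $b$ be large, let $\zeta>0$ be small, and put $\omega=(N+4)\zeta$. Around
each point $z_j=j(1-2\omega)$, $j\in\mathbb Z$, place the \emph{block}
$[z_j-\omega,z_j+\omega]$. Even blocks carry a copy of $\mathcal E$ and odd
blocks a copy of $\mathcal O$. The $i$th link of block $j$ occupies the two
cells $z_j\pm((i-1)\zeta,i\zeta)$.

Enlarge $\mathbb R^2$ by orthonormal vectors $f$, one for each link of four
consecutive blocks, and repeat this assignment periodically. Extend $A$ by
zero. On the two cells of a link put $\vartheta=\theta\pm bf$, with the sign of
the cell, and
\[
X=A-\frac{\vartheta\vartheta^T}{2\zeta},\qquad
Y_0=A^2-\frac{\vartheta\nu^T+\nu\vartheta^T}{2\zeta}.
\]
Elsewhere put $X=A$ and $Y_0=A^2$. The period is $4(1-2\omega)$.

\emph{Admissibility.} Fix an interval $J$ of length $\ell$. Index the links of
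one period by $i$. Let $\zeta s_i^\pm$ be the measure of the part of $J$ in the
$\pm$ cells of link $i$ and its periodic copies. Put
\[
s_i=\frac{2s_i^+s_i^-}{s_i^++s_i^-},\qquad
c_i=\frac{s_i^+-s_i^-}{s_i^++s_i^-},
\]
with $0/0=0$. The weight $s_i$ lies between $s_i^-$ and $s_i^+$.

If $J$ contains exactly $k\ge1$ whole even blocks, these weights fall under
(III). Otherwise $J$ lies in the convex hull of two consecutive even blocks.
The three blocks involved use different vectors $f$, so the weights of each
form a portion. We are in (II) if $J$ contains the odd block, and in (I) if it
does not. Thus \eqref{model} holds in all cases.

Let $\xi$ be a vector with component $\xi_0$ in $\mathbb R^2$. Put
$w_i^\pm=\frac12s_i^\pm(\theta_i\pm bf_i)\cdot\xi$ and $t_i=w_i^+-w_i^-$. Then
$w_i^++w_i^-=s_i\,\theta_i\cdot\xi_0+c_it_i$. With $M=\int_JX$, this gives
\begin{align*}
M\xi&=m\xi_0-\sum c_it_i\theta_i-b\sum t_if_i,\\
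\xi\cdot\Big(\int_JY_0\Big)\xi&=\xi_0\cdot y\xi_0-2\sum c_it_i\,\nu_i\cdot\xi_0 .
\end{align*}
The first identity shows that $|t_i|\le|M\xi|/b$ and
$|m\xi_0|\le(1+C/b)|M\xi|$. The second identity and \eqref{model} now give
\[
\ell\,\xi\cdot\Big(\int_JY_0\Big)\xi\le(1+\eta)|M\xi|^2+\eta\ell^2|\xi|^2,
\qquad\eta=C'/b.
\]
Here $C,C'>0$ do not depend on $b$, $\zeta$ or $J$. Set
$Y=(Y_0-2\eta)/(1+\eta)$. Then $\av XJ^2-\av YJ\ge\eta/(1+\eta)$, so $(X,Y)$ is
admissible.

\emph{The mean of $\beta$.} Fix $b$ and let $\zeta\to0$. For a given cell
choose a symmetric $U$, independent of $\zeta$, with
$U\vartheta=\nu/(1+\eta)$. On that cell $X^2-Y=(U-X)^2+O(1)$ and
$U-X\ge-O(1)$. For positive matrices,
$\|P^{1/2}-Q^{1/2}\|\le\|P-Q\|^{1/2}$. Hence $R=U-X+O(1)$, that is, $Z=O(1)$.
The terms of order $1/\zeta$ in $Y=ZX+XZ-Z^2$ give
\[
(Z-U)\vartheta\vartheta^T+\vartheta\vartheta^T(Z-U)=O(\zeta),
\]
so $Z\vartheta\to U\vartheta$. By \eqref{beta},
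$\zeta\beta(X,Y)\to-\frac32|\nu|^2/(1+\eta)^2$. The integral of $\beta(X,Y)$
over a period therefore tends to
\[
4\beta\Big(A,\frac{A^2-2\eta}{1+\eta}\Big)
-\frac6{(1+\eta)^2}\sum_{\mathcal O\cup\mathcal E}|\nu|^2 .
\]
Since $\beta(A,A^2)=\Tr A^3$, this is positive for large $b$ by \eqref{cost}.
Thus $\ave{\beta(X,Y)}>0$ for small $\zeta$.

Finally, the integral of $X$ over a period is
$4(1-2\omega)A-\sum(\theta_i\theta_i^T+b^2f_if_i^T)$, which is negative
semidefinite because $T^2>4a$. For $X\le0$, Proposition \ref{tr}(ii) with
$g(t)=t_+^3$, $x=-X$ and $y=R$ gives $\beta(X,Y)\le0$. Hence
$\beta(\ave X,\ave Y)\le0$, and Lemma \ref{pair} is proved. \qed

\section{The dyadic case}\label{dyad}

\begin{proof}[Proof of Theorem 1d]
Use the dyadic filtration. By \eqref{fatou} we may assume $\vp\in\M_m$. The
variance on an interval is $d_k^2$ plus the mean of the variances on its two
halves. Hence
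\[
\ve^2-v_k\ge0,\qquad\ve^2-v_k\ge2d_k^2-\ve^2 .
\]
We verify \eqref{step} for $\rho=\ve/\sqrt{18}$. Write $a=a'+a''$, where
$a'=a1_{[0,3\rho]}(a)$. Then
\[
\tau[a'(a^2-3\rho a)]\le0\le3\tau[a'(\ve^2-v_k)].
\]
For the other part, Lemma \ref{over} with $w=a''$ gives
\[
3\tau[a''(\ve^2-v_k)]\ge6\tau[a''(a^2-9\rho^2)]\ge\tau[a''(a^2-3\rho a)],
\]
since $6(t^2-9\rho^2)\ge t^2-3\rho t$ for $t\ge3\rho$. Adding the two estimates
proves \eqref{step}. Lemma \ref{ind} with $r=\rho$ and $F=\exp$ now yields
\[
(1-\delta)e^\delta\,\tau(e^\vp)\le(1-\rho)e^\rho\,\tau(e^{\vp_0}),\qquad
\delta=\ve\sqrt{19/18}.\qedhere
\]
\end{proof}

\section{Conclusion}

The constant $e^{-\ve}/(1-\ve)$ and the range $\ve<1$ do not depend on
commutativity. What is lost for matrices is the passage from intervals to
martingales: Theorems 1m and 1c(b) show that Lemma \ref{split} is false for the
norm $\|\cdot\|_\so$. Three questions remain open.

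\medskip
1. What are the critical values of $\ve$, uniform in the matrix size, for the
norms $\|\cdot\|_\so$ and $\|\cdot\|_{\rm d}$? Our results and the dyadic
example of \cite{SV} give
\[
0.973\ldots=\sqrt{18/19}\le\ve_0^{\rm d}\le\sqrt2\log2=0.980\ldots,\qquad
\ve_0^{\rm d}\le\ve_0^\so<1 .
\]

2. What is $\boldsymbol B_\ve(x,v)$ when $x$ and $v$ do not commute?

\medskip
3. Does the moment bound of Theorem 3(b) hold for $2<p<3$, as it does for
scalar functions?

\end{document}
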